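\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Classification of Positive Finite Mass Solutions and Dissipaton Resonances in the Real Spinor Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The real, or hyperbolic complex, massive Thirring model is known to have one and two dissipaton solutions and a Y shaped resonance. We determine all its smooth global solutions with nonnegative components and finite mass. No ansatz, boundedness or rate of decay is assumed. The solutions form three families: Hankel determinants of a compactly supported measure, their time reflections, and solutions parametrized by two-sided trace class data. The proof rests on a differential Harnack inequality which needs no growth condition. For every solution we compute the incoming and outgoing distributions of mass over velocities. This gives a complete selection rule for fusion and fission of any finite number of dissipatons.
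\end{abstract}

\section{Introduction}

Dissipatons arose in the gauge formulation of Jackiw--Teitelboim gravity. Their components grow and decay exponentially, while products of the components have soliton form. Pashaev and Lee \cite{PL} found relativistic dissipatons in a real form of the massive Thirring model. Pashaev \cite{P} constructed the two dissipaton solution of this model, and showed that two dissipatons with equal masses and suitable opposite velocities fuse into one. All these solutions are positive, global and of finite mass.

Further solutions can be produced by known methods. Determinant formulas for the Thirring system and its reductions are given in \cite{CF,NL}. Resonant webs with arbitrary numbers of incoming and outgoing solitons were described for the KP equation by Biondini and Kodama \cite{BK}, and for the two-dimensional Toda lattice by Maruno and Biondini \cite{MB}. Infinite soliton limits for the non-relativistic Kaup--Broer system appear in \cite{NZ}. These works construct solutions, and leave open whether there are others.

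Here we prove a completeness theorem, which to our knowledge is the first for this model. Theorem \ref{class} lists all nonnegative global solutions of finite mass. Theorem \ref{resol} gives their asymptotics in both time directions. Theorem \ref{webs} determines all processes with finitely many dissipatons. The algebra of Sections 2 and 3 is of a known kind and is derived in the form we need. The new arguments begin in Section 4.

\section{The Real Spinor Model}

\subsection{Mass and Symmetries}

Let $T,X$ be the laboratory coordinates and put $x=(T+X)/2$, $y=(T-X)/2$. With the mass parameter scaled to $1$, the model of \cite{PL,P} is
\begin{equation}\label{model}
\begin{aligned}
\partial_y p^+&=q^+(1+p^+q^-), & \partial_y p^-&=-q^-(1+q^+p^-),\\
\partial_x q^+&=p^+(1+q^+p^-), & \partial_x q^-&=-p^-(1+p^+q^-).
\end{aligned}
\end{equation}
All solutions below are $C^\infty$ on $\mathbb R^2$. The densities $\rho=p^+p^-$ and $\sigma=q^+q^-$ satisfy $\rho_y+\sigma_x=0$, so there is a potential $\Theta$ with
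$$\Theta_x=\rho,\qquad \Theta_y=-\sigma .$$
We call a solution \emph{admissible} if $p^\pm,q^\pm\ge0$ and the mass $M=\int(\rho+\sigma)\,dX$ is finite and nonzero at some time. For a nonnegative solution $\Theta$ is nondecreasing in $x$ and nonincreasing in $y$. Hence at every time
\begin{equation}\label{mass}
M=2(\sup\Theta-\inf\Theta),
\end{equation}
where the bounds are taken over $\mathbb R^2$.

The system has the following symmetries:
\begin{itemize}
\item space reflection, $x\leftrightarrow y$, $p^\pm\leftrightarrow q^\pm$;
\item time reflection, $(x,y)\to(-y,-x)$, $p^\pm\leftrightarrow q^\mp$;
\item scaling, $(p^\pm,q^\pm)\to c^{\pm1}(p^\pm,q^\pm)$;
\item boosts, $p^\pm\to e^{\omega/2}p^\pm(e^\omega x,e^{-\omega}y)$, $q^\pm\to e^{-\omega/2}q^\pm(e^\omega x,e^{-\omega}y)$.
\end{itemize}

\subsection{Lattice Form}

We use the known link between the Thirring model and the Ablowitz--Ladik hierarchy (see \cite{V,Ts}). For $n\in\mathbb Z$ let $w_n=1+r_ns_n$ and consider
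\begin{equation}\label{AL}
\begin{aligned}
\partial_x r_n&=r_{n+1}w_n, & \partial_x s_n&=-s_{n-1}w_n,\\
\partial_y r_n&=r_{n-1}w_n, & \partial_y s_n&=-s_{n+1}w_n .
\end{aligned}
\end{equation}
These equations say exactly that $(q^+,p^+,p^-,q^-)=(r_n,r_{n+1},s_n,s_{n+1})$ solves (\ref{model}) for every $n$. The solution under study is placed at $n=0$. Space reflection acts by $n\to1-n$, and time reflection by $r_n\leftrightarrow s_n$. When all $w_n>0$,
\begin{equation}\label{logw}
\partial_x\ln w_n=r_{n+1}s_n-r_ns_{n-1},\qquad
\partial_y\ln w_n=r_{n-1}s_n-r_ns_{n+1}.
\end{equation}
So the potentials of these solutions can be chosen with $\Theta_n-\Theta_{n-1}=\ln w_n$.

\subsection{Chain of Solutions}

A second discrete direction is the shift of the relativistic Toda lattice (compare \cite{KMZ}).

\begin{proposition}\label{hatprop}
On an open set where (\ref{AL}) holds and all $r_n,w_n>0$, the functions
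\begin{equation}\label{hat}
\hat w_n=w_n\frac{r_{n+1}r_{n-1}}{r_n^2},\qquad \hat s_n=\frac1{r_n},\qquad \hat r_n=r_n(\hat w_n-1)
\end{equation}
solve (\ref{AL}), with potentials $\hat\Theta_n=\Theta_n+\ln(r_{n+1}/r_n)$.
\end{proposition}

\begin{proof}
The equations for $\hat s_n$ are immediate. From (\ref{AL}) and (\ref{hat}),
$$\partial_x\ln\frac{r_{n+1}}{r_n}=\hat r_{n+1}\hat s_n-r_{n+1}s_n,\qquad
\partial_y\ln\frac{r_{n+1}}{r_n}=r_ns_{n+1}-\hat r_n\hat s_{n+1}.$$
This gives the formula for $\hat\Theta_n$, and shows that $\hat w_n=1+\hat r_n\hat s_n$ satisfies (\ref{logw}). Together with the equations for $\hat s_n$, this yields those for $\hat r_n$.
\end{proof}

The inverse map is (\ref{hat}) with $r$ and $s$ exchanged. Iterating in both directions, as long as possible, we obtain a \emph{chain} of solutions $(r_{k,n},s_{k,n})$ with potentials $\Theta_{k,n}$. We call $k$ the level. Write $\Theta_k=\Theta_{k,0}$ from now on, let $\rho_k,\sigma_k$ be the corresponding densities, and put
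$$u_k=r_{k,1}/r_{k,0}=e^{\Theta_{k+1}-\Theta_k}.$$
A level is \emph{inner} if all its $r_{k,n},s_{k,n}$ are positive. At inner levels
\begin{equation}\label{alg}
\rho_k=u_ku_{k-1}\sigma_k,\qquad w_{k,0}=1+\frac{\rho_k}{u_k},\qquad w_{k,1}=1+\frac{\rho_k}{u_{k-1}},
\end{equation}
\begin{equation}\label{RTL}
\begin{aligned}
\partial_x\ln u_k&=\rho_{k+1}-\rho_k, & \partial_x\ln\sigma_k&=u_k-u_{k-1},\\
\partial_y\ln u_k&=\sigma_k-\sigma_{k+1}, & \partial_y\ln\rho_k&=u_k^{-1}-u_{k-1}^{-1}.
\end{aligned}
\end{equation}
The fields of level $k$ are recovered, up to scaling, from the densities and
\begin{equation}\label{rec}
p^+=u_kq^+,\qquad \partial_x\ln q^+=u_k+\rho_k,\qquad \partial_y\ln p^+=u_k^{-1}+\sigma_k .
\end{equation}
The values of $u_k,\rho_k$ at $x=y=0$ are called the \emph{data} of the chain.

\section{Determinant Solutions}

Let $\mu$ be a positive measure on $\mathbb R$ with support $\Sigma$. Put
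$$\theta_n(\phi)=n\phi+xe^\phi+ye^{-\phi}=n\phi+T\cosh\phi+X\sinh\phi ,$$
and assume that all $m_n=\int e^{\theta_n}d\mu$ are finite. Let $\tau_{-1,n}=0$, $\tau_{0,n}=1$ and $\tau_{k,n}=\det(m_{n+i+j-k+1})_{0\le i,j<k}$. Heine's formula and the Desnanot--Jacobi identity give
\begin{equation}\label{heine}
\tau_{k,n}=\frac1{k!}\int\prod_{i<j}4\sinh^2\frac{\phi_i-\phi_j}2\;\prod_{i=1}^k e^{\theta_n(\phi_i)}d\mu(\phi_i),
\end{equation}
\begin{equation}\label{Q}
\tau_{k,n+1}\tau_{k,n-1}=\tau_{k,n}^2+\tau_{k+1,n}\tau_{k-1,n}.
\end{equation}

We count an isolated point of $\Sigma$ once and an accumulation point infinitely often. A \emph{configuration} is a choice of $k$ points of $\Sigma$, counted in this way. The configurations form the support of the measure integrated in (\ref{heine}). For compact $\Sigma$, let $\alpha_1\le\alpha_2\le\dots$ be its lowest points and $\beta_1\ge\beta_2\ge\dots$ its highest points.

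\begin{proposition}\label{detprop}
If $k\ge1$ and $\Sigma$ has more than $k$ points, then
\begin{equation}\label{det}
p^+=\frac{\tau_{k+1,1}}{\tau_{k,1}},\quad q^+=\frac{\tau_{k+1,0}}{\tau_{k,0}},\quad
p^-=\frac{\tau_{k-1,0}}{\tau_{k,0}},\quad q^-=\frac{\tau_{k-1,1}}{\tau_{k,1}}
\end{equation}
is a positive solution of (\ref{model}). It is level $k$ of the chain which starts from $r_n=m_n$, $s_n=0$. If $\Sigma$ is compact, it is admissible and
\begin{equation}\label{massdet}
M=2\sum_{j=1}^k(\beta_j-\alpha_j).
\end{equation}
\end{proposition}

\begin{proof}
The pair $r_n=m_n$, $s_n=0$ solves (\ref{AL}). By (\ref{hat}), (\ref{Q}) and induction,
$$r_{k,n}=\frac{\tau_{k+1,n}}{\tau_{k,n}},\qquad s_{k,n}=\frac{\tau_{k-1,n}}{\tau_{k,n}},\qquad e^{\Theta_{k,n}}=\frac{\tau_{k,n+1}}{\tau_{k,n}}.$$
By (\ref{heine}), $e^{\Theta_{k,n}}$ is a weighted mean of $e^{\phi_1+\dots+\phi_k}$ over configurations. For compact $\Sigma$, the weight concentrates at the highest configuration as $X\to+\infty$, and at the lowest as $X\to-\infty$. Now use (\ref{mass}).
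\end{proof}

When $\Sigma$ is finite we call (\ref{det}) a \emph{web}.

\subsection{One and Two Dissipatons}

For $k=1$ and $\mu=c_a\delta_a+c_b\delta_b$ with $a<b$, formula (\ref{det}) gives
\begin{equation}\label{one}
e^{-\frac{a+b}2}\rho=e^{\frac{a+b}2}\sigma=\frac{2\sinh^2\frac{b-a}2}{\cosh\xi+\cosh\frac{b-a}2},\qquad
\xi=\theta_{1/2}(b)-\theta_{1/2}(a)+\ln\frac{c_b}{c_a}.
\end{equation}
This is the dissipaton of \cite{PL}, which we denote by $[a,b]$. It has $M=2(b-a)$ and velocity $-\tanh\frac{a+b}2$. The two dissipaton solution of \cite{P} is the web with $k=2$ and four atoms, given by $e^{-\phi}=a_i^\pm$ in the notation used there. The Y shaped solution of \cite{P} has $k=1$ and $\Sigma=\{-\phi,0,\phi\}$.

\subsection{Webs with Prescribed Data}

Let $u_0,\dots,u_{L-1}$ and $\rho_1,\dots,\rho_{L-1}$ be positive numbers, and put $\rho_0=\rho_L=0$. On the space with orthonormal basis $e_k,e'_k$, $0\le k<L$, define a symmetric invertible operator by
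\begin{equation}\label{H}
He_k=\sqrt{\rho_k}\,e_{k-1}+\sqrt{\rho_{k+1}}\,e_{k+1}+\sqrt{u_k}\,e'_k,\qquad He'_k=\sqrt{u_k}\,e_k .
\end{equation}
Its inverse is given by $H^{-1}e_k=e'_k/\sqrt{u_k}$ and
\begin{equation}\label{Hinv}
\sqrt{u_k}\,H^{-1}e'_k=e_k-\sqrt{\rho_k/u_{k-1}}\;e'_{k-1}-\sqrt{\rho_{k+1}/u_{k+1}}\;e'_{k+1}.
\end{equation}
Let $V_k$ be spanned by the $e_j$ with $j-k$ even and the $e'_j$ with $j-k$ odd. Then $H$ exchanges $V_k$ and $V_{k+1}$. The next lemma is a symmetric form of the spectral transform of \cite{CKV}. Graphs of the type behind (\ref{H}) are used for the recurrence (\ref{Q}) in \cite{DK}.

\begin{lemma}\label{spec}
The eigenvalues of $H$ are $\pm e^{\phi_j/2}$ with distinct $\phi_1,\dots,\phi_L$, and $\sum\phi_j=\sum\ln u_k$. There is a measure $\mu$ with atoms $\phi_j$ whose chain has the data $u_k,\rho_k$. For this measure
\begin{equation}\label{minor}
\tau_{k,n}(x,y)=\tau_{k,0}(0,0)\,\det\big(\Pi\,K^ne^{xK+yK^{-1}}\Pi\big).
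\end{equation}
Here $K=H^2|_{V_k}$, $\Pi$ is the projection in $V_k$ onto the basis vectors with indices less than $k$, and the determinant is taken on the range of $\Pi$.
\end{lemma}

\begin{proof}
Let $U_k$ be spanned by $e_j,e'_j$ with $j<k$. By induction, modulo $U_k$,
$$H^{k+1}e'_0\equiv(u_0\rho_1\cdots\rho_k)^{1/2}e_k,\qquad
H^{-k}e'_0\equiv(-1)^k\prod_{j=1}^k\Big(\frac{\rho_j}{u_{j-1}u_j}\Big)^{1/2}e'_k .$$
Thus the vectors $H^je'_0$, $-k<j\le k$, form a basis of $U_k$, and $e'_0$ is cyclic. Its spectral measure is even, because $H$ exchanges $V_0$ and $V_1$. Let $\mu$ be the image of this measure under $z\mapsto\ln z^2$.

The vectors with $j=1-k,3-k,\dots,k-1$ span $U_k\cap V_k$. Their Gram determinant with respect to $K^ne^{xK+yK^{-1}}$ is $\tau_{k,n}(x,y)$, which proves (\ref{minor}). The vectors with $j=2-k,4-k,\dots,k$ have ordinary Gram determinant $\tau_{k,1}(0,0)$. So at the origin
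$$\frac{\tau_{k+1,1}}{\tau_{k,0}}=u_0\rho_1\cdots\rho_k,\qquad \frac{\tau_{k+1,0}}{\tau_{k,1}}=\prod_{j=1}^k\frac{\rho_j}{u_{j-1}u_j}.$$
By (\ref{det}), the chain of $\mu$ has the prescribed $u_0$ and $\rho_k$, and $\sigma_k=\rho_k/(u_{k-1}u_k)$. By (\ref{alg}) it has all the prescribed $u_k$. Finally $\sum\ln u_k=\Theta_L-\Theta_0=\sum\phi_j$.
\end{proof}

\section{Positivity of the Chain}

The shifts in $n$ and $k$ involve differentiation and subtraction, so locally they need not preserve positivity. We show that they do preserve it for global solutions. Finite mass is not needed in this section.

\begin{lemma}\label{ext}
Every nonnegative solution of (\ref{model}) extends uniquely to a nonnegative solution of (\ref{AL}). For all $n$ and $x$, the function $R_n=e^{\Theta_{0,n-1}}r_n$ tends to $0$ as $y\to-\infty$.
\end{lemma}

\begin{proof}
We must put $r_2=\partial_xr_1/w_1$ and $s_2=-\partial_ys_1/w_1$. Then (\ref{logw}) holds for $n=1$, and
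\begin{equation}\label{rxy}
\partial_y(r_2w_1)=\partial_x(r_0w_1)=w_1(r_1+\sigma r_2).
\end{equation}
With (\ref{logw}) this gives $\partial_yr_2=r_1w_2$. By time reflection $\partial_xs_2=-s_1w_2$. So $(r_1,r_2,s_1,s_2)$ solves (\ref{model}).

We have $\partial_y(e^\Theta p^+)=e^\Theta q^+$ and $\partial_xq^+\ge p^+$. Hence, for $a<b$,
\begin{equation}\label{int}
\int_{-\infty}^{y_0}e^{\Theta(b,y)}\int_a^bp^+(x,y)\,dx\,dy\le(e^\Theta p^+)(b,y_0)<\infty .
\end{equation}
By (\ref{rxy}), $\partial_y(e^\Theta\partial_xp^+)=e^\Theta w_1p^+\ge0$. Suppose that $\partial_xp^+<0$ somewhere. Then $e^\Theta\partial_xp^+\le-c<0$ on a half-strip $[a,b]\times(-\infty,y_0]$. Since $\Theta$ is nondecreasing in $x$ and $p^+(b,y)\ge0$, we get $e^{\Theta(b,y)}p^+(x,y)\ge c(b-x)$ there. This contradicts (\ref{int}).

Thus $r_2\ge0$, and $s_2\ge0$ by time reflection. Induction and space reflection give the extension to all $n$.

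Now $R_1=e^\Theta p^+$ is nondecreasing in both variables. By (\ref{int}), $R_1(a,\cdot)$ is integrable at $-\infty$, so its limit is $0$. The same argument applies to every $n$.
\end{proof}

The following inequality is analogous to that of Li and Yau \cite{LY} for the heat equation.

\begin{proposition}[Harnack inequality]\label{harnack}
For a nonnegative solution of (\ref{AL}), either all $r_n$ vanish identically, or all $r_n$ are positive everywhere. In the second case $\hat r_n\ge0$ for all $n$. In particular,
$$\partial_x\ln\frac{p^+}{q^+}\ge-p^+p^-,\qquad \partial_y\ln\frac{p^+}{q^+}\le q^+q^- .$$
\end{proposition}

\begin{proof}
A zero of $r_n$ is a minimum, so by (\ref{AL}) it is also a zero of $r_{n\pm1}$. Hence the open set $\Omega=\{r_n>0\}$ does not depend on $n$. Suppose that it is not empty. On $\Omega$ put $z_n=1-\hat w_n<1$. Equation (\ref{logw}) for $\hat w_n$ gives
$$\partial_yz_n=\frac{r_{n-1}}{r_n}\big[(1-z_n)z_{n-1}-w_nz_n\big],\qquad\text{where}\quad \frac{r_{n-1}}{r_n}=\partial_y\ln R_n .$$
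Let $S\le1$ be the supremum of $z_n$ over all $n$ and all points of $\Omega$. Suppose that $S>0$. Where $z_n>0$, the bracket is at most $S-(1+S)z_n$. Therefore
$$F_n=R_n^{1+S}\Big(z_n-\frac S{1+S}\Big)$$
satisfies $\partial_yF_n\le0$ wherever $F_n>0$.

Since $S/(1+S)<S$, some $F_n$ takes a value $c>0$ at some point. Let $y$ decrease from this point. As long as we stay in $\Omega$, we have $R_n^{1+S}\ge F_n\ge c$. So we never leave $\Omega$, and $R_n$ does not tend to $0$. This contradicts Lemma \ref{ext}. Hence $S\le0$, that is, $\hat r_n\ge0$ on $\Omega$. The two displayed inequalities follow on $\Omega$ from Proposition \ref{hatprop}.

By the second inequality, $\partial_y\ln R_1=q^+/p^+$ stays bounded when $y$ decreases through a bounded interval in $\Omega$. So $R_1$ cannot reach $0$ at a finite $y$. As $R_1$ is nondecreasing, $\Omega$ contains the whole line $x=\mathrm{const}$ through each of its points. By space reflection the same holds for the lines $y=\mathrm{const}$. Thus $\Omega=\mathbb R^2$.
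\end{proof}

By time reflection the corresponding statement holds for $s_n$ and the inverse map. An admissible solution is therefore an inner level of a chain of nonnegative global solutions. This chain can end on the left only at a level with $s\equiv0$, and on the right only at a level with $r\equiv0$.

\section{Classification of Solutions}

\subsection{Mass Along the Chain}

Place an admissible solution at level $0$. Finiteness of its mass controls the other potentials.

\begin{lemma}\label{range}
(a) The bounds $\sup\Theta_{0,n}$ and $\inf\Theta_{0,n}$ do not depend on $n$.

(b) If the chain is infinite in both directions, there is a real $\phi_*$ such that, for all $k,n$,
$$\sup\Theta_{k,n}=\sup\Theta+k\phi_*,\qquad \inf\Theta_{k,n}=\inf\Theta+k\phi_* .$$
\end{lemma}

\begin{proof}
Let $k$ be an inner level for which the monotone limit $\Theta_k(+\infty,y)$ is finite for all $y$. This holds for $k=0$. As $x\to+\infty$, $u_k$ has a limit in $(0,\infty]$ and $u_{k-1}$ has a limit in $[0,\infty)$. If the first limit is larger, then $\sigma_k\to\infty$ by (\ref{RTL}). But
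$$\int_a^b\sigma_k\,dy=\Theta_k(x,a)-\Theta_k(x,b)$$
stays bounded. By Fatou's lemma, for almost every $y$,
\begin{equation}\label{conc}
0<u_k(+\infty,y)\le u_{k-1}(+\infty,y)<\infty .
\end{equation}
So $\Theta_{k\pm1}(+\infty,y)$ are finite for almost every $y$, and by monotonicity for all $y$.

It follows that $\ln u_k$ and $\ln u_{k-1}$ are bounded on each half-strip $[0,\infty)\times[a,b]$. The density $\rho_k=\partial_x\Theta_k$ is integrable there, and by (\ref{alg}) so is $\sigma_k$. Hence $\Theta_k(+\infty,a)=\Theta_k(+\infty,b)$. Thus $\Theta_k(+\infty,y)=\sup\Theta_k$ for all $y$.

(a) By (\ref{alg}), the differences $\Theta_{0,\pm1}-\Theta_0$ are integrable over $x\ge0$ for each $y$. They have limits as $x\to+\infty$, and these must be $0$. So $\sup\Theta_{0,\pm1}=\sup\Theta_0$. Space reflection changes the sign of the potentials and gives the same for the infimum. Now use induction on $|n|$.

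(b) The argument above extends by induction to all $k$. By (\ref{conc}), $\sup\Theta_k$ is finite and concave in $k$. By space reflection, $\inf\Theta_k$ is finite and convex. Their difference is a nonnegative concave function on $\mathbb Z$, so it is constant. Hence both are affine with the same slope. Finally apply (a) at each level.
\end{proof}

\subsection{The Three Families}

Let $c>0$, and let $u_k,\rho_k$, $k\in\mathbb Z$, be positive sequences. Apply Lemma \ref{spec} to the numbers $u_k$, $-N\le k<N$, and $\rho_k$, $|k|<N$, labelling the levels from $-N$ to $N$. Denote by $W_N$ the web at level $0$, scaled so that $q^+(0,0)=c$.

\begin{theorem}\label{class}
The admissible solutions of (\ref{model}) are exactly the following.
\begin{enumerate}
\item[I.] The solutions (\ref{det}), where $k\ge1$ and $\mu$ is a finite positive measure whose support is compact and has more than $k$ points.
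\item[II.] The time reflections of these.
\item[III.] The limits of $W_N$ as $N\to\infty$, where $c>0$ and the positive sequences $u_k,\rho_k$ satisfy, for some real $\phi_*$,
\begin{equation}\label{sum}
\sum_{k\in\mathbb Z}\big(|u_k-e^{\phi_*}|+\sqrt{\rho_k}\,\big)<\infty .
\end{equation}
These limits exist locally uniformly with all derivatives.
\end{enumerate}
Within each family the solution determines its parameters. The intersection of I and II consists of the webs, and III is disjoint from both.
\end{theorem}

We use two published results.

\emph{Bernstein's theorem} \cite{W}. A function on $\mathbb R$ which is nonnegative together with all its derivatives equals $\int_{[0,\infty)}e^{\lambda x}d\nu(\lambda)$ for a unique positive measure $\nu$. In particular it is entire.

\emph{Laurent positivity} \cite{S}. Let $F(n,i,j)$, defined for even $n+i+j$, satisfy the octahedron recurrence
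\begin{multline*}
F(n+1,i,j)F(n-1,i,j)\\=F(n,i+1,j)F(n,i-1,j)+F(n,i,j+1)F(n,i,j-1).
\end{multline*}
Then each value of $F$ is a Laurent polynomial with positive coefficients in the values on two consecutive planes $n=\mathrm{const}$. Taking $F$ independent of $j$ gives the same statement for (\ref{Q}), with initial rows $n=0,1$.

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Step 1. Chains with an end.} Suppose that the chain of an admissible solution ends $k$ steps to the left. At that level $s\equiv0$, $r_n>0$, $\partial_xr_n=r_{n+1}$ and $\partial_yr_n=r_{n-1}$. By Bernstein's theorem, $r_n(x,0)=\int e^{\lambda x}d\nu_n$ with $\nu_{n+1}=\lambda\nu_n$. So no $\nu_n$ has an atom at $0$, and $\nu_n=\lambda^n\nu_0$. The same theorem shows that $r_n$ is entire in $y$. Summing its Taylor series, we get
$$r_n(x,y)=\int\lambda^ne^{\lambda x+y/\lambda}\,d\nu_0(\lambda).$$
With $\lambda=e^\phi$ this is $m_n$ for a unique finite measure $\mu$. Hence the solution is (\ref{det}).

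By Lemma \ref{range}(a), $\tau_{k,n}(0,0)\le Ce^{C|n|}$. By (\ref{heine}), $\phi_1+\dots+\phi_k$ is then bounded on configurations, so $\Sigma$ is compact. Proposition \ref{detprop} gives the converse. Thus family I consists of the admissible solutions whose chain has a left end, and family II of those whose chain has a right end. The chain of $\mu$ has a right end exactly when some $\tau_{k,n}$ with $k\ge1$ vanishes, that is, when $\Sigma$ is finite.

It remains to identify the solutions with two-sided infinite chains with family III. A boost multiplies $u_k$ and $\rho_k$ by $e^\omega$, so we may take $\phi_*=0$, both in Lemma \ref{range} and in (\ref{sum}).

\emph{Step 2. The data determine the solution.} By Lemma \ref{range}(b), all $\Theta_{k,n}$ take values in one interval of length $M/2$. So $\ln u_k$ and $\ln w_{k,0}$, and by (\ref{alg}) also $\rho_k$, are bounded uniformly in $k,x,y$. Equations (\ref{alg}) and (\ref{RTL}) give ordinary differential equations, in $x$ and in $y$, for the sequence $(\ln u_k,\rho_k)$. Their right sides are Lipschitz on bounded subsets of $\ell^\infty$. By Gronwall's inequality and (\ref{rec}), the data and $c=q^+(0,0)$ determine the solution.

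\emph{Step 3. Truncation does not increase the mass.} We work at the origin and normalize $\Theta_0=0$ and $r_{0,0}=1$ there. Define positive numbers by
$$t_{0,0}=1,\qquad t_{k+1,n}/t_{k,n}=r_{k,n},\qquad t_{k,n+1}/t_{k,n}=e^{\Theta_{k,n}}.$$
These rules are compatible by Proposition \ref{hatprop}. The identity $w=1+rs$ says that $t_{k,n}$ satisfies (\ref{Q}). The rows $t_{k,0},t_{k,1}$ are Laurent monomials in $u_j$ and $A_j=\rho_j/u_j=r_{j,0}/r_{j-1,0}$. So each $t_{0,n}$ is a Laurent polynomial with positive coefficients in finitely many $u_j,A_j$.

The same numbers can be computed from $A_{k,n}=w_{k,n}-1$, starting with $A_{k,0}=A_k$, by
\begin{equation}\label{disc}
\begin{aligned}
A_{k,n+1}&=A_{k,n}\exp(\Theta_{k+1,n}-2\Theta_{k,n}+\Theta_{k-1,n}),\\
\Theta_{k,n+1}&=\Theta_{k,n}+\ln(1+A_{k,n+1}).
\end{aligned}
\end{equation}
This recursion and its inverse are continuous up to $A_j=0$. So $t_{0,n}$ stays bounded as $A_j\to0$, and contains no negative power of $A_j$. It is therefore nondecreasing in each $A_j$.

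Setting $A_{\pm N}=0$ decouples the levels $|k|\le N$ in (\ref{disc}), and gives the numbers $t^{(N)}_{0,n}$ of the web $W_N$. By Lemma \ref{range}(a), for $n>0$,
$$\ln\big(t^{(N)}_{0,n}\,t^{(N)}_{0,-n}\big)\le\ln\big(t_{0,n}\,t_{0,-n}\big)\le nM/2 .$$
Divide by $n$ and let $n\to\infty$. By (\ref{heine}) and (\ref{massdet}) we obtain $M(W_N)\le M$.

\emph{Step 4. Necessity of (\ref{sum}).} Let $\phi_1,\dots,\phi_{2N}$ be the atoms of $W_N$, and let $\gamma$ be a median of them. By (\ref{massdet}) and Step 3, $\sum|\phi_j-\gamma|\le M/2$. By Lemma \ref{spec},
$$\Big|\sum\phi_j\Big|=|\Theta_N(0,0)-\Theta_{-N}(0,0)|\le M/2 .$$
Hence $2N|\gamma|\le M$ and $\sum|\phi_j|\le3M/2$. For the operator $H_N$ of this web, the trace norm $\|H_N^2-1\|_1=2\sum|e^{\phi_j}-1|$ is thus bounded independently of $N$. We have
$$\langle e'_k,(H_N^2-1)e'_k\rangle=u_k-1,\qquad \langle e_{k-1},(H_N^2-1)e'_k\rangle=\sqrt{u_k\rho_k}.$$
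For any two orthonormal systems, $\sum|\langle f_k,Bg_k\rangle|\le\|B\|_1$. This gives (\ref{sum}).

\emph{Step 5. Sufficiency of (\ref{sum}).} Under (\ref{sum}), $H_N$ differs from the involution $e_k\leftrightarrow e'_k$ by an operator of uniformly bounded trace norm. By (\ref{Hinv}), $H_N^{-1}$ is uniformly bounded. Hence $\sum|\phi_j|\le C$ for the atoms of every $W_N$. By the proof of Proposition \ref{detprop}, all potentials in the chain of $W_N$ satisfy $|\Theta_{k,n}|\le C$.

So $\ln u_k$ and $\rho_k$ are bounded uniformly in $N,k,x,y$. By (\ref{RTL}) and (\ref{rec}), so are the derivatives of each positive order of $\ln u_k$, $\ln\rho_k$ and $\ln q^+$. By the Arzel\`a--Ascoli theorem, a subsequence converges at every level, locally uniformly with all derivatives. The limit at level $0$ is a positive solution with $0<M\le4C$. The relations (\ref{hat}) pass to the limit and all $\rho_k$ stay positive. So its chain is two-sided and has the prescribed data. By Step 2 the limit is unique, and the whole sequence converges.
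\end{proof}

\subsection{Fredholm Form of the Third Family}

For data satisfying (\ref{sum}), define $H$ by (\ref{H}) for all $k\in\mathbb Z$. Let $K=H^2|_{V_0}$, and let $\Pi$ be the projection in $V_0$ onto negative indices. Then $K$ is positive and invertible, and $K-e^{\phi_*}$ is of trace class. Denote by $e^{\phi_j}$ the eigenvalues of $K$ other than $e^{\phi_*}$, and by $\psi_j$ the unit eigenvectors. We have $\sum|\phi_j-\phi_*|<\infty$.

Take $\phi_*=0$. Extended by the involution outside its window, $H_N$ converges to $H$ in trace norm. Fredholm determinants are continuous in this norm \cite{Si}. So (\ref{minor}) gives, up to an additive constant,
\begin{equation}\label{fred}
\Theta=\ln\frac{f(1,T,X)}{f(0,T,X)},\qquad f(n,T,X)=\det(\Pi e^D\Pi),
\end{equation}
where $D=n\ln K+x(K-1)+y(K^{-1}-1)$.

\begin{lemma}\label{eig}
The $\phi_j$ are distinct and infinite in number. For every finite set $J$ of indices, the matrix $C=(\langle\psi_i,\Pi\psi_j\rangle)_{i,j\in J}$ satisfies $0<C<1$.
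\end{lemma}

\begin{proof}
An eigenvector of $H$ with eigenvalue $z$ is determined by its $e_k$ components $g_k$. These satisfy
$$(z-u_k/z)g_k=\sqrt{\rho_k}\,g_{k-1}+\sqrt{\rho_{k+1}}\,g_{k+1}.$$
The Wronskian of two square summable solutions is constant and tends to $0$, so the eigenvalues of $H$ are simple. Since $H$ exchanges $V_0$ and $V_1$, those of $K$ are simple too. As $K-e^{\phi_*}$ is compact, there are infinitely many.

Suppose that a finite combination of the $\psi_j$ is supported on a half-line of indices. Polynomials in $H$ preserve this property. So each of its components along an eigenvector of $H$ is supported on a half-line, and vanishes by the recurrence. Thus $\Pi$ and $1-\Pi$ are injective on the span of the $\psi_j$, $j\in J$.
\end{proof}

\section{Resonant Interaction}

\subsection{Incoming and Outgoing Mass}

Let $\nu_T$ be the distribution of mass over velocities, that is, the image of $(\rho+\sigma)\,dX$ under $X\mapsto X/T$. Write $v(\chi)=-\tanh\chi$. For one dissipaton $[a,b]$ the limit of $\nu_T$ is
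$$\nu[a,b]=2|b-a|\,\delta_{v((a+b)/2)}.$$
For a solution of family I, let $G(\chi)$ be the sum of the $k$ points of $\Sigma$ nearest to $\chi$.

\begin{theorem}\label{resol}
For every admissible solution, $\nu_T$ converges weakly as $T\to\pm\infty$ to measures $\nu_\pm$ of total mass $M$.
\begin{enumerate}
\item[I.] $\nu_+=\sum_{j=1}^k\nu[\alpha_j,\beta_{k+1-j}]$, and $\nu_-$ is the image of $2\,dG(\chi)$ under $v$.
\item[II.] The same holds with $\nu_+$ and $\nu_-$ exchanged and the velocities reversed.
\item[III.] $\nu_+=\nu_-=\sum_j\nu[\phi_*,\phi_j]$. In particular $M=2\sum_j|\phi_j-\phi_*|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The mass between two points is twice the difference of the values of $\Theta$. So it suffices to find the limit of $\Theta$ along all but countably many rays, and to see that outside the light cone it equals $\sup\Theta$ or $\inf\Theta$.

Let $f=\tau_{k,n}$ in case I, and let $f$ be as in (\ref{fred}) in case III, with $n$ real. By (\ref{heine}) and passage to the limit, $\ln f$ is convex in $n$. Fix $(T,X)$ with $T\neq0$, and put $h_t(n)=t^{-1}\ln f(tn,tT,tX)$. Then
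$$\Theta(tT,tX)=t\,\big(h_t(1/t)-h_t(0)\big),$$
where $\Theta$ is written in laboratory coordinates. If $h_t\to h$ pointwise as $t\to\infty$ and $h'(0)$ exists, convexity gives $\Theta(tT,tX)\to h'(0)$.

For $|X|\ge|T|$ the function $\theta_0(\phi)$ is strictly monotone. For $X=v(\chi)T$ it is
\begin{equation}\label{ray}
\theta_0(\phi)=T\,\frac{\cosh(\phi-\chi)}{\cosh\chi}.
\end{equation}

\emph{Case I.} By Laplace's principle, $h(n)$ is the maximum of $\sum\theta_n(\phi_i)$ over configurations. If the maximizer at $n=0$ is unique, then $h'(0)$ is the sum of its points. Outside the light cone it is the highest or the lowest configuration, as required.

For $T>0$, a maximizer consists of $k$ points farthest from $\chi$. These are some $i$ lowest and $k-i$ highest points, so they include one point from each pair $(\alpha_j,\beta_{k+1-j})$. The midpoints of the pairs are nondecreasing in $j$. Hence, for $\chi$ different from the midpoints, the unique maximizer takes the farther point of each pair. Its sum jumps by $\beta_{k+1-j}-\alpha_j$ in absolute value at the $j$-th midpoint. This gives $\nu_+$.

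For $T<0$, a maximizer consists of $k$ points nearest to $\chi$. It fails to be unique only if $\chi$ is the midpoint of two points of $\Sigma$ with finitely many points between them. Such points are ends of gaps of $\Sigma$, so there are countably many exceptional $\chi$. This gives $\nu_-$. Case II follows by time reflection.

\emph{Case III.} A boost shifts $\chi$, $\phi_j$ and $\phi_*$ equally, so let $\phi_*=0$. The operator $D$ acts on $\psi_j$ by $d_j=\theta_n(\phi_j)-\theta_n(0)$, and vanishes on their orthogonal complement. Regard $f$ as a function of the $d_j$. Then
\begin{equation}\label{lip}
\partial\ln f/\partial d_j=\langle\psi_j,\tilde\Pi\psi_j\rangle\in[0,1],
\end{equation}
where $\tilde\Pi$ is the orthogonal projection onto the range of $e^{D/2}\Pi$. Hence $\ln f\le\sum\max(d_j,0)$.

Replacing $d_j$ by $0$ outside a finite set $J$ changes $\ln f$ by at most $\sum_{j\notin J}|d_j|$. After this replacement, with $D_J=\mathrm{diag}(d_j)_{j\in J}$, Lemma \ref{eig} gives
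$$f=\det C\,\det\big(C^{-1}-1+e^{D_J}\big)\ge\det C\,\prod_{j\in J}(\varepsilon+e^{d_j})$$
for some $\varepsilon>0$ depending only on $J$. Multiply all $d_j$ by $t$, let $t\to\infty$, and then enlarge $J$. We obtain $h=\sum\max(d_j,0)$.

If no $d_j$ vanishes at $n=0$, then $h'(0)$ is the sum of those $\phi_j$ for which $d_j>0$. By (\ref{ray}), for either sign of $T$, $d_j$ changes sign exactly at $\chi=\phi_j/2$. This gives $\nu_\pm$. Outside the light cone, $h'(0)$ is the sum of all positive or of all negative $\phi_j$. By (\ref{lip}) these two sums bound $\Theta$, so they are its supremum and infimum.
\end{proof}

For example, take $k=1$ and Lebesgue measure on $[a,b]$. The incoming mass is spread uniformly over $a<\chi<b$, and all of it leaves with the single velocity $v((a+b)/2)$.

\subsection{Selection Rule for Fusion and Fission}

We can now list all processes with finitely many dissipatons. The index pattern below is that of the fully resonant solutions in \cite{BK,MB}. The new point is that no other pattern occurs.

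\begin{theorem}\label{webs}
Suppose that, for an admissible solution, $\nu_-$ is supported on exactly $l$ points and $\nu_+$ on exactly $k$ points, with $l,k$ finite. Then it is the web (\ref{det}) with this $k$ and with $\mu=\sum_{i=1}^{l+k}c_i\delta_{\phi_i}$, where $\phi_1<\dots<\phi_{l+k}$ and $c_i>0$.

Conversely, for all $l,k\ge1$ every such web describes the process
$$[\phi_i,\phi_{i+k}],\quad 1\le i\le l\qquad\longrightarrow\qquad[\phi_j,\phi_{j+l}],\quad 1\le j\le k .$$
As $T\to\mp\infty$, its densities differ from the sums of the corresponding densities (\ref{one}) by $O(e^{-\varepsilon|T|})$, uniformly in $X$, for some $\varepsilon>0$. For the dissipaton $[\phi_a,\phi_b]$ the weights in (\ref{one}) are
$$\tilde c_a=c_a\prod_{s\in B}4\sinh^2\frac{\phi_a-\phi_s}2,\qquad \tilde c_b=c_b\prod_{s\in B}4\sinh^2\frac{\phi_b-\phi_s}2 .$$
Here $B=\{s:a<s<b\}$ for an incoming dissipaton, and $B=\{s:s<a\text{ or }s>b\}$ for an outgoing one.
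\end{theorem}

\begin{proof}
For a web, (\ref{heine}) is a sum of positive exponentials, one for each set of $k$ atoms. By (\ref{ray}), a single term dominates in each direction of the $(T,X)$ plane, except on the rays $\chi=(\phi_i+\phi_{i+k})/2$ for $T<0$ and $\chi=(\phi_j+\phi_{j+l})/2$ for $T>0$. These rays are distinct. On each of them exactly two terms dominate, namely those of $B\cup\{a\}$ and $B\cup\{b\}$.

Choose a narrow cone around each exceptional ray. By compactness of the set of directions, the other terms are relatively $O(e^{-\varepsilon(|T|+|X|)})$ in this cone, together with their derivatives. Outside the cones the same holds for all terms but one. One term gives a constant $\Theta$. Two terms give, up to a constant, the potential of (\ref{one}) with weights $\tilde c_a,\tilde c_b$. Each density (\ref{one}) is exponentially small outside its own cone. This proves the asymptotics.

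Now let $\nu_\pm$ have finite supports. Family III is excluded by Lemma \ref{eig} and Theorem \ref{resol}. Since time reflection preserves the class of webs, it suffices to treat family I.

As $\chi$ increases, points of the nearest configuration can only be replaced by larger ones. So $G$ increases strictly whenever this configuration changes. Since $dG$ has finite support, only finitely many configurations occur for nonexceptional $\chi$. Their union is a finite set which contains a point of $\Sigma$ nearest to each such $\chi$. These $\chi$ are dense, so the union is $\Sigma$, and the solution is a web. Its level and its number of atoms follow from the asymptotics just proved.
\end{proof}

For $l=2$ and $k=1$ we obtain every fusion of two dissipatons into one:
$$[\phi_1,\phi_2]+[\phi_2,\phi_3]\to[\phi_1,\phi_3].$$
The resonance of \cite{P} is the case $\phi_2=0$, $\phi_1=-\phi_3$.

\paragraph{Notes and Comments.}
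Although (\ref{model}) is hyperbolic, formulas (\ref{det}) and (\ref{fred}) show that the densities of every admissible solution are real analytic.

Solutions of family III are never exponentially localized. Indeed, by Lemma \ref{range}(b), $u_0,u_{-1}\to e^{\phi_*}$ as $X\to+\infty$ with $T$ bounded. By (\ref{alg}) and (\ref{RTL}), $\rho/\sigma$ then tends to a positive constant, while $\partial_x\ln\sigma$ and $\partial_y\ln\rho$ tend to $0$. So $\rho(x+1,y-1)/\rho(x,y)\to1$. Hence an admissible solution with $\rho=O(e^{-\varepsilon X})$ as $X\to+\infty$, at a single time, is a determinant solution (\ref{det}) or its time reflection.

Our results assume nonnegativity for all times, and say nothing about solutions which change sign. For solutions other than webs we have proved convergence of the mass distribution, and we do not claim convergence of the profiles.

\end{document}
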